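\documentclass[12pt]{amsart}

\usepackage{fullpage,amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\e}{\varepsilon}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\bfd}{\mathbf d}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bfw}{\mathbf w}
\newcommand{\nm}[1]{\|#1\|_{\bullet}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ultrapowers of operator algebras: Interchanging two limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

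\begin{document}

\begin{abstract}
Farah, Hart and Sherman determined when the ultrapowers and relative
commutants of a II$_1$ factor or a C*-algebra vary with the
ultrafilter. We give a short proof of their theorems, including the
construction of the ultrafilters. It rests on the fact that limits of
lengths $\aleph_1$ and $\aleph_2$ commute.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a separable II$_1$ factor or an infinite-dimensional
separable C*-algebra. Every nonprincipal ultrafilter $\cU$ on $\bbN$
gives an ultrapower $M^\cU$ and a relative commutant $M'\cap M^\cU$,
and one would like to know whether the choice of $\cU$ matters. The
question goes back to McDuff (\cite{McD}) for factors and to Kirchberg
for C*-algebras. Under the Continuum Hypothesis (CH) the choice does
not matter, by work of Ge and Hadwin (\cite{GH}). After partial results
in \cite{GH} and \cite{Fa}, Farah, Hart and Sherman showed that it does
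matter whenever CH fails, the sole exception being abelian relative
commutants of II$_1$ factors
(\cite[Theorems 3.1, 4.8 and 5.1]{FHS}). We prove these three results,
with their clauses on unitary groups and nonunital algebras, as
Theorems \ref{T.factor}, \ref{T.commutant} and \ref{T.Cstar}.

The proof in \cite{FHS} quotes a theorem of Dow and Shelah
(\cite[Theorem 2.2]{Dow}, \cite[\S VI.3]{Sh}), by which the nonstandard
part of $\bbN^\bbN/\cU$ can have any uncountable regular coinitiality
up to $\fc=2^{\aleph_0}$. It then transfers gaps in both directions
between $\bbN^\bbN/\cU$ and the algebra, using finite approximate
chains. The result was extended to metric structures in \cite{FHS2},
and a considerably longer argument of Farah and Shelah (\cite{FS})
gives $2^\fc$ isomorphism types. Ultraproducts of matrix algebras, also
considered in \cite{FHS}, have recently been distinguished in ZFC by
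their first order theories (\cite{AT}, \cite{AG}). That is not possible
for the ultrapowers of one algebra, which all have the same theory.

Our argument uses no gaps and no approximate chains. For a suitable
ultrafilter, every sequence of contractions in the ultrapower can be
continued to a sequence of length $\aleph_1$ with the same eventual
behavior. For another ultrafilter the length is $\aleph_2$. If the two
ultrapowers were isomorphic, a double limit over $\bbN\times\bbN$ could
be traded for one over $\aleph_1\times\aleph_2$, where the order of the
limits is irrelevant. So it is enough to exhibit one double limit whose
order is relevant. This applies equally to relative commutants and to
unitary groups, so neither the relative commutant types of \cite{FHS}
nor Dye's theorem on unitary groups is needed. For C*-algebras, a
compactness argument replaces the theorem of Akemann and Pedersen
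(\cite[Theorem 2.4]{AP}) used in \cite{FHS} and in the later exposition
\cite[\S5]{Lu}, and with it the theory of continuous trace algebras.

We prove both the form of the Dow--Shelah theorem that we need and the
positive result under CH. Besides textbook facts, we quote only
McDuff's dichotomy and Maharam's theorem, and only in
\S\ref{S.tracial}. The origins of the individual arguments are
indicated where they occur.

We now fix notation. An \emph{algebra} $M$ is either a C*-algebra or a
von Neumann algebra with a specified faithful normal tracial state
$\tau$. We write $\nm{x}$ for the operator norm in the first case and
for $\|x\|_2=\tau(x^*x)^{1/2}$ in the second. The words \emph{metric},
\emph{isometric} and \emph{separable} refer to $\nm{\cdot}$, whereas
the \emph{unit ball} $M_{\leq1}$ always consists of the contractions in
operator norm. \textbf{Ultrafilters are nonprincipal and on
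$\bbN=\{0,1,\dots\}$.} The ultrapower is
\[
M^\cU=\ell^\infty(M)\big/\{a:\textstyle\lim_{i\to\cU}\nm{a(i)}=0\}.
\]
It contains $M$ as the constant sequences, and we write $a(i)$ for a
sequence representing $\bfa\in M^\cU$. Contractions, projections and
unitaries have representing sequences of the same kind. Unitary groups
$U(\cdot)$ are considered only for unital $M$. In that case
$U(M^\cU)=U(M)^\cU$, and since unitaries span $M$, the relative
commutant of $U(M)$ in this group is $U(M'\cap M^\cU)$.

\section{The order property}\label{S.order}

The first lemma is the Dow--Shelah theorem, stated as a property of
diagonal intersections. The plan of using up independent functions one
at a time, modulo a maximal filter, is Shelah's (\cite[\S VI.3]{Sh};
see also \cite[\S3]{MS}). We shorten it by building two filters
separately, one of open sets and one of dense sets. Maximal filters of
dense sets are familiar from the theory of irresolvable spaces
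(\cite{He}, \cite{El}).

\begin{lemma}\label{L.ultrafilter}
Let $\kappa\leq\fc$ be an uncountable regular cardinal. There are an
ultrafilter $\cU$ and functions $f_\alpha\colon\bbN\to\bbN$, for
$\alpha<\kappa$, each tending to infinity along $\cU$, such that for
every sequence of sets $X_n\in\cU$ the set
\[
\Delta_\alpha X_n=\{i: i\in X_{f_\alpha(i)}\}
\]
belongs to $\cU$ for all large $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Enumerate $\bbQ[t]$ as $p_i$, for $i\in\bbN$, fix distinct reals
$t_\alpha$, for $\alpha<\kappa$, and let
$f_\alpha(i)=\lfloor|p_i(t_\alpha)|\rfloor$. By interpolation and
rational approximation, any finitely many of these functions take any
prescribed values at some common $i$. For $\alpha\leq\kappa$ let
$\cT_\alpha$ be the topology on $\bbN$ generated by the sets
$\{f_\beta=n\}$ with $\beta<\alpha$ and $n\in\bbN$. In this proof
`open' and `dense' refer to $\cT_\kappa$. Note that
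\begin{enumerate}
\item[(a)] for $\alpha<\kappa$, every nonempty set in $\cT_\alpha$
meets every $\{f_\alpha=n\}$;
\item[(b)] every open set is in $\cT_\alpha$ for some $\alpha<\kappa$,
since it is a union of countably many basic open sets, one for each of
its points.
\end{enumerate}

\emph{A filter of open sets.} Recursively choose an increasing sequence
of families $\cG_\alpha\subseteq\cT_\alpha$, for $\alpha<\kappa$, each
maximal with the finite intersection property, so that $\cG_{\alpha+1}$
contains all sets
\begin{equation}\label{E.open}
\bigcup_{n\geq m}\bigl(O_n\cap\{f_\alpha=n\}\bigr),
\qquad m\in\bbN,\quad O_0,O_1,\ldots\in\cG_\alpha.
\end{equation}
This is possible because these sets are in $\cT_{\alpha+1}$, are
nonempty by (a), and form a family that is closed under finite
intersections and includes $\cG_\alpha$. At limit stages extend the
union of the earlier families. Let $\cG=\bigcup_\alpha\cG_\alpha$. By
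maximality and (b), $\cG$ is closed under finite intersections, and
every open set either is in $\cG$ or is disjoint from a member of
$\cG$.

\emph{A filter of dense sets.} Let $\cF$ be maximal among the filters
on $\bbN$ that consist of dense sets. By maximality,
\begin{enumerate}
\item[(c)] a set that meets $D\cap W$ for every $D\in\cF$ and every
nonempty open $W$ is in $\cF$.
\end{enumerate}
Dense sets meet nonempty open sets, so $\cF\cup\cG$ generates a proper
filter $\cU$.

We check that $\cU$ contains any given $X\subseteq\bbN$ or its
complement. Let $O$ be the union of all open $W'$ such that
$X\cap D'\cap W'=\emptyset$ for some $D'\in\cF$. Then
$Y=(X\setminus O)\cup(O\setminus X)$ is in $\cF$. Indeed, take $D$ and
$W$ as in (c). If $W$ is disjoint from $O$, then $X\cap D\cap W$ is a
nonempty subset of $X\setminus O$. Otherwise $W$ meets some $W'$ as
above, and $D\cap D'\cap W\cap W'$ is a nonempty subset of
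$O\setminus X$. Now if $O\in\cG$, then $Y\cap O\in\cU$ is disjoint from
$X$. If not, some $O'\in\cG$ is disjoint from $O$, and
$Y\cap O'\in\cU$ is included in $X$.

By \eqref{E.open} each $f_\alpha$ tends to infinity along $\cU$, so
$\cU$ is nonprincipal. Finally, let $X_n\supseteq D_n\cap O_n$ with
$D_n\in\cF$ and $O_n\in\cG$. For large $\alpha$ all the $O_n$ are in
$\cG_\alpha$, and then $\Delta_\alpha O_n\in\cG$ by \eqref{E.open}.
Also $\Delta_\alpha D_n\in\cF$ by (c): given $D$ and $W$, the open set
$W\cap\{f_\alpha=n\}$ is nonempty for some $n$, and it meets the dense
set $D\cap D_n$. Since
$\Delta_\alpha X_n\supseteq\Delta_\alpha D_n\cap\Delta_\alpha O_n$, we
are done.
\end{proof}

Let $g$ be a function on $S\times S$, for some set $S$. We have two
examples in mind: the metric of a metric space, and the commutator
$g(x,y)=xyx^{-1}y^{-1}$ of a group. By an \emph{equation} we mean a
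condition on $x$ of the form $g(x,b)=r$ or $g(b,x)=r$, with $b\in S$
and $r$ fixed.

\begin{definition}\label{D.order}
We say that $g$ has the \emph{order property} if there are sequences
$(a_n)$ and $(b_m)$ in $S$ and values $r\neq s$ such that
\[
g(a_n,b_m)=r\ \text{ for } n<m,\qquad g(a_n,b_m)=s\ \text{ for } n\geq m.
\]
A sequence $(a'_\alpha)_{\alpha<\kappa}$ in $S$ \emph{continues}
$(a_n)_{n\in\bbN}$ if every equation satisfied by $a_n$ for all large
$n$ is satisfied by $a'_\alpha$ for all large $\alpha$. We say that $g$
\emph{has $\kappa$-continuations} if every sequence $(a_n)_{n\in\bbN}$
in $S$ is continued by one of length $\kappa$.
\end{definition}

This exact form of the order property is narrower than the usual one,
but it will suffice. The view of it as a failure to interchange limits
comes from \cite{Gr} and \cite{KM}. The counting in the next proof is
the one that shows mutually cofinal chains to have equal cofinality
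(cf.\ \cite[\S3]{FS}).

\begin{lemma}\label{L.interchange}
If $g$ has both $\aleph_1$-continuations and $\aleph_2$-continuations,
then it does not have the order property.
\end{lemma}

\begin{proof}
Suppose $a_n,b_m,r,s$ witness the order property. Let
$(a'_\alpha)_{\alpha<\aleph_1}$ continue $(a_n)$ and let
$(b'_\beta)_{\beta<\aleph_2}$ continue $(b_m)$. For each $m$ we have
$g(a'_\alpha,b_m)=s$ for large $\alpha$. After deleting a countable
initial segment, we may assume that this holds for all $\alpha$ and
$m$. Each of the $\aleph_1$ equations
\[
g(a_n,x)=r\quad(n\in\bbN),\qquad g(a'_\alpha,x)=s\quad(\alpha<\aleph_1)
\]
is now satisfied by $b_m$ for large $m$, and hence by $b'_\beta$ for
large $\beta<\aleph_2$. So one element $b=b'_\beta$ satisfies them all.
But $g(a_n,b)=r$ for all $n$ implies $g(a'_\alpha,b)=r$ for large
$\alpha$. Thus $r=s$, a contradiction.
\end{proof}

In the next two statements $M$ is an algebra, and $N_\cU$ stands either
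for $M^\cU$ throughout or, provided $M$ is separable, for
$M'\cap M^\cU$ throughout.

\begin{lemma}\label{L.continuation}
Let $\kappa$ and $\cU$ be as in Lemma~\ref{L.ultrafilter}. Then the
metric on the unit ball of $N_\cU$, the metric on $U(N_\cU)$, and the
commutator on $U(N_\cU)$ all have $\kappa$-continuations.
\end{lemma}

\begin{proof}
Let $S$ be the ball or group in question and let $\bfa_n\in S$, for
$n\in\bbN$. Represent each $\bfa_n$ by contractions $a_n(i)$, and
define contractions $\bfa'_\alpha\in M^\cU$ by
\[
a'_\alpha(i)=a_{f_\alpha(i)}(i).
\]
Consider $\varphi(x)=\nm{P(x)}$, where $P$ is a *-polynomial in $x$ and
finitely many parameters from $M^\cU$. We claim that if
$\varphi(\bfa_n)=r$ for large $n$, then $\varphi(\bfa'_\alpha)=r$ for
large $\alpha$. Let $\varphi_i$ be the function on $M$ obtained by
replacing the parameters with the $i$-th terms of their representing
sequences. The sets
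\[
X_n=\{i:|\varphi_i(a_n(i))-\varphi(\bfa_n)|<2^{-n}\}
\]
are in $\cU$, so $\Delta_\alpha X_n\in\cU$ for large $\alpha$. For $i$
in this set,
\[
|\varphi_i(a'_\alpha(i))-\varphi(\bfa_{f_\alpha(i)})|<2^{-f_\alpha(i)}.
\]
The claim follows on letting $i\to\cU$, since $f_\alpha(i)\to\infty$.

Membership of a contraction $x$ in $S$ is expressed by countably many
conditions $\varphi(x)=0$. Use $\nm{xy-yx}$, with $y$ in a countable
dense subset of $M$, for the relative commutant, and $\nm{x^*x-1}$ and
$\nm{xx^*-1}$ for the unitary group. So after deleting an initial
segment, all $\bfa'_\alpha$ are in $S$. The claim also covers all
equations. This is clear for the metric, and the equations for the
commutator read $\nm{x\bfb-\bfr\bfb x}=0$ and
$\nm{\bfb x-\bfr x\bfb}=0$.
\end{proof}

\begin{proposition}\label{P.notCH}
If CH fails, then there are ultrafilters $\cU$ and $\cV$, independent
of $M$, with the following properties.
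\begin{enumerate}
\item If the commutator on $U(N_\cU)$ has the order property, then
$U(N_\cU)$ and $U(N_\cV)$ are not isomorphic as abstract groups.
\item If the metric on the unit ball (respectively, unitary group) of
$N_\cU$ has the order property, then this space is not isometric to the
unit ball (respectively, unitary group) of $N_\cV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\aleph_2\leq\fc$, Lemma~\ref{L.ultrafilter} gives $\cU$ for
$\kappa=\aleph_1$ and $\cV$ for $\kappa=\aleph_2$. By
Lemma~\ref{L.continuation}, a group isomorphism in (1) or an isometry
in (2) would provide the function in question with continuations of
both lengths. This contradicts Lemma~\ref{L.interchange}.
\end{proof}

The positive direction is due to Ge and Hadwin (\cite{GH}). For
completeness we include the standard proof, which is Keisler's
saturation argument in its metric form (see \cite{BBHU}).

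\begin{proposition}\label{P.CH}
Assume CH, and let $M$ be an algebra of cardinality at most $\fc$. For
all $\cU$ and $\cV$ there is an isometric *-isomorphism of $M^\cU$ onto
$M^\cV$. If $M$ is separable, it can be chosen to fix $M$ pointwise,
and it then maps $M'\cap M^\cU$ onto $M'\cap M^\cV$.
\end{proposition}

\begin{proof}
A \emph{formula} is an expression built from rational constants and the
expressions $\nm{P(\vec x)}$, for *-polynomials $P$ over
$\bbQ(\sqrt{-1})$, by taking differences, maxima, and infima over a
variable. Variables range over the unit ball. There are countably many
formulas, and induction on their length gives \L o\'s's identity
$\varphi(\vec\bfa)=\lim_{i\to\cU}\varphi(\vec a(i))$. (For an infimum,
choose an approximate minimizer in each coordinate.) Call a partial map
from the unit ball of $M^\cU$ to that of $M^\cV$ \emph{elementary} if
it preserves the values of all formulas. The identity on any subset of
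$M_{\leq1}$ is elementary.

We show that a countable elementary map $\theta$ extends to any
contraction $\bfc$. List the formulas in one free variable with
parameters in the domain of $\theta$ as $\varphi_k(x)$, for $k\in\bbN$.
Obtain $\varphi_k^\theta$ by applying $\theta$ to the parameters, and
let
\[
\psi_n(x)=\max_{k\leq n}|\varphi_k^\theta(x)-\varphi_k(\bfc)|.
\]
Approximating the numbers $\varphi_k(\bfc)$ by rationals and using
elementarity, we get $\inf\psi_n=0$. Choose contractions
$\bfd_n\in M^\cV$ with $\psi_n(\bfd_n)<2^{-n}$, and fix contractive
representing sequences for them and for the parameters. Let $h(i)$ be
the largest $n\leq i$ for which this inequality holds in coordinate
$i$, or $0$ if there is none. Then $h\to\infty$ along $\cV$. As the
$\psi_n$ increase with $n$ in every coordinate, the element represented
by $d_{h(i)}(i)$ is a zero of them all, and it can serve as
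$\theta(\bfc)$.

The same applies to $\theta^{-1}$, and both unit balls have cardinality
at most $\fc^{\aleph_0}=\aleph_1$. Going back and forth for $\aleph_1$
steps gives an elementary bijection between them, which extends by
scaling to an isometric *-isomorphism. For separable $M$, start from
the identity on a countable dense subset of $M_{\leq1}$.
\end{proof}

\section{Type II$_1$ factors}

In this section and the next, the statements hold whether unitary
groups are regarded as metric groups or as abstract groups.

\begin{theorem}\label{T.factor}
Let $M$ be a II$_1$ factor of cardinality $\fc$. Each of the following
is equivalent to CH.
\begin{enumerate}
\item The isomorphism type of $M^\cU$ does not depend on $\cU$.
\item The isomorphism type of $U(M)^\cU$ does not depend on $\cU$.
\end{enumerate}
\end{theorem}

All that is missing is an instance of the order property. We use a
unitary variant of the tensor product example in
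\cite[Lemma 3.2]{FHS}.

\begin{lemma}\label{L.II1}
If $N$ is a von Neumann algebra of type II$_1$, then the commutator on
$U(N)$ has the order property.
\end{lemma}

\begin{proof}
Halving the identity gives $N\cong M_2(\bbC)\otimes N_1$ with $N_1$
again of type II$_1$. By iteration, $N$ contains a sequence of mutually
commuting unital copies of $M_2(\bbC)$. In the $k$-th copy take
unitaries with $u_kv_k=-v_ku_k$. The commutator of $u_0u_1\cdots u_n$
and $v_m$ is $1$ if $n<m$ and $-1$ if $n\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.factor}]
Under CH both statements follow from Proposition~\ref{P.CH}. If CH
fails, apply Lemma~\ref{L.II1} to $M^\cU$ and use
Proposition~\ref{P.notCH}(1). The groups $U(M^\cU)$ and $U(M^\cV)$ are
not isomorphic, and so neither are the algebras. This direction needs
no restriction on the size of $M$.
\end{proof}

\section{Tracial von Neumann algebras}\label{S.tracial}

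We turn to the tracial von Neumann algebras $M'\cap M^\cU$, where $M$
is a separable II$_1$ factor. As in \cite{FHS}, two classical results
are used to identify the case in which $\cU$ is irrelevant.

\emph{McDuff's dichotomy} (\cite{McD}): either $M'\cap M^\cU$ is of
type II$_1$ for every $\cU$, or it is abelian for every $\cU$.

\emph{Maharam's theorem} (\cite[331L]{Fr}), in the case we need: if $N$
is an abelian tracial von Neumann algebra and $qN$ has density
character $\fc$ in $\|\cdot\|_2$ for every nonzero projection $q\in N$,
then there is a trace-preserving isomorphism of $N$ onto
$L^\infty(\{0,1\}^\fc)$ with Haar measure.

\begin{lemma}\label{L.abelian}
If the relative commutants of a separable II$_1$ factor $M$ are
abelian, then they are all isometrically *-isomorphic.
\end{lemma}

\begin{proof}
Unless all of them equal $\bbC$, some $M'\cap M^\cU$ contains a
projection of trace $t\in(0,1)$. Represent it by projections $p(i)$.
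The self-adjoint contractions $p(i)-t$ have squares at least
$\delta=\min(t,1-t)^2>0$. Their weak* limit along $\cU$ is central in
$M$ and has trace zero, so it is $0$. Given a dense sequence $(x_k)$ in
$M$, we can therefore choose $w_0,w_1,\dots$ recursively among them so
that
\[
\|w_nx_k-x_kw_n\|_2<2^{-n}\quad\text{and}\quad|\tau(w_nw_k)|<2^{-n}
\qquad\text{for }k<n.
\]

Now let $\cV$ be arbitrary and $N=M'\cap M^\cV$. For real $s\geq1$ the
sequence $i\mapsto w_{\lfloor si\rfloor}$ represents a self-adjoint
$\bfw_s\in N$. These $\fc$ elements are pairwise orthogonal in
$L^2(N)$, and $\bfw_s^2\geq\delta$. Let $q\in N$ be a nonzero
projection. By Bessel's inequality, each element of $N$ is orthogonal
to all but countably many $\bfw_s$. If $qN$ had a dense subset of size
less than $\fc$, some $\bfw_s$ would thus be orthogonal to $qN$. But
$\tau(\bfw_sq\bfw_s)\geq\delta\tau(q)>0$. Since $|N|\leq\fc$, the
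density character of $qN$ is $\fc$, and Maharam's theorem applies.
\end{proof}

\begin{theorem}\label{T.commutant}
Let $M$ be a separable II$_1$ factor. Under CH, the isomorphism types
of $M'\cap M^\cU$ and of its unitary group do not depend on $\cU$. If
CH fails, the following are equivalent.
\begin{enumerate}
\item The algebras $M'\cap M^\cU$ are not all isomorphic.
\item The groups $U(M'\cap M^\cU)$ are not all isomorphic.
\item $M'\cap M^\cU$ is of type II$_1$ for some, equivalently every,
$\cU$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{P.CH}. Suppose CH
fails. If (3) holds, Lemma~\ref{L.II1} and Proposition~\ref{P.notCH}(1)
give two relative commutants whose unitary groups are not isomorphic as
abstract groups, so (1) and (2) hold. If (3) fails, then (1) and (2)
fail by McDuff's dichotomy and Lemma~\ref{L.abelian}.
\end{proof}

\section{C*-algebras}

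Ultrapowers are now taken in the operator norm. As in \cite{FHS},
unitary groups carry the norm metric and are compared as metric groups.

\begin{theorem}\label{T.Cstar}
Let $A$ be a separable infinite-dimensional C*-algebra. Each of the
statements (1) and (2) below is equivalent to CH. If $A$ is unital, so
is each of (3) and (4).
\begin{enumerate}
\item The isomorphism type of $A^\cU$ does not depend on $\cU$.
\item The isomorphism type of $A'\cap A^\cU$ does not depend on $\cU$.
\item The isomorphism type of $U(A)^\cU$ does not depend on $\cU$.
\item The isomorphism type of the relative commutant of $U(A)$ in
$U(A)^\cU$ does not depend on $\cU$.
\end{enumerate}
\end{theorem}

Two lemmas precede the proof. The first uses the convexity argument
known from quasicentral approximate units (\cite{Ar}; cf.\ \cite{AP}).
Its last paragraph is the usual proof of a case of Rosenberg's theorem
(\cite{Ro}).

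\begin{lemma}\label{L.infinite}
If $A$ is a separable C*-algebra and $A'\cap A^\cU$ is
finite-dimensional for some $\cU$, then $A$ is finite-dimensional.
\end{lemma}

\begin{proof}
Fix a dense sequence $(x_k)$ in $A$ and let
\[
C_n=\{a\in A_{\leq1}:\|ax_k-x_ka\|\leq2^{-n}\text{ for all }k\leq n\}.
\]
For each $\e>0$, some $C_n$ is covered by finitely many closed
$\e$-balls of $A$. Otherwise every $C_n$ contains elements $a_j(n)$,
for $j\in\bbN$, at mutual distances greater than $\e$. These represent
contractions $\bfa_j\in A'\cap A^\cU$ at mutual distances at least
$\e$, which is impossible in finite dimension.

Next, every contraction $z$ in the center $\cZ(A^{**})$ lies in the
weak* closure of every $C_n$. Indeed, let $W$ be a convex weak*
neighborhood of $z$. By Goldstine's theorem $z$ is a weak* limit of
elements of $W\cap A_{\leq1}$, so $0$ is in the weak closure of the
convex set
\[
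\{(ax_k-x_ka)_{k\leq n}:a\in W\cap A_{\leq1}\}\subseteq A^{n+1}.
\]
Hence $0$ is in its norm closure, and $W$ meets $C_n$.

Closed balls of $A^{**}$ are weak* closed. So for every $\e>0$ the unit
ball of $\cZ(A^{**})$ is covered by finitely many $\e$-balls with
centers in $A$. It follows that $\cZ(A^{**})$ is finite-dimensional and
included in $A$. Cutting by its finitely many minimal projections, we
may assume that $A$ is unital and $A^{**}$ is a factor.

Then $A$ is simple, since a nonzero closed ideal is weak* dense in
$A^{**}$ and so equals $A$ by the Hahn--Banach theorem. An irreducible
representation of $A$ identifies $A^{**}$ with $B(H)$, where $H$ is
separable. Let $D=C(X)$ be a maximal abelian *-subalgebra of $A$. The
points of $X$ give pairwise orthogonal nonzero projections in
$D^{**}\subseteq B(H)$. Thus $X$ is countable, and by Baire's theorem
it has an isolated point. The corresponding projection $p\in D$
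satisfies $pD=\bbC p$. Hence $pAp$ commutes with $D$, and maximality
gives $pAp=\bbC p$. By weak* density, $p$ has rank one in $B(H)$. The
compact operators in $A$ therefore form a nonzero ideal, which must
contain $1$. So $H$ is finite-dimensional.
\end{proof}

The second lemma is the classical example of the summing basis of $c_0$
(cf.\ \cite{KM} and \cite[Lemma 5.4]{FHS}).

\begin{lemma}\label{L.c0}
If $B$ is an infinite-dimensional C*-algebra, then the metric on
$B_{\leq1}$ has the order property. If $B$ is unital, so does the
metric on $U(B)$.
\end{lemma}

\begin{proof}
A maximal abelian *-subalgebra of an infinite-dimensional C*-algebra is
infinite-dimensional (\cite{Og}), so its spectrum has infinitely many
disjoint nonempty open sets. Hence $B$ contains pairwise orthogonal
positive elements $e_k$ of norm one, for $k\in\bbN$. Let
$a_n=e_0+\dots+e_n$ and $b_m=-e_m$. These are commuting contractions,
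and the positive element $a_n-b_m$ has norm $1$ if $n<m$ and norm $2$
if $n\geq m$. In the unital case,
\[
\|e^{\mathrm i\pi a_n/2}-e^{\mathrm i\pi b_m/2}\|
=\|e^{\mathrm i\pi(a_n-b_m)/2}-1\|
=2\sin\bigl(\pi\|a_n-b_m\|/4\bigr),
\]
which is $\sqrt2$ if $n<m$ and $2$ if $n\geq m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Cstar}]
Under CH all the statements follow from Proposition~\ref{P.CH}. Suppose
CH fails, and take $\cU$ and $\cV$ from Proposition~\ref{P.notCH}. By
Lemma~\ref{L.infinite} both $A'\cap A^\cU$ and $A^\cU$ are
infinite-dimensional. By Lemma~\ref{L.c0} and
Proposition~\ref{P.notCH}(2), their unit balls, and in the unital case
their unitary groups, are not isometric to the corresponding spaces for
$\cV$. Since *-isomorphisms are isometric, all the statements fail.
\end{proof}

\end{document}
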